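# A short proof that cluster algebras from unpunctured surfaces are unistructural

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazier-Matte and Plamondon proved that the cluster algebra of an unpunctured marked surface is unistructural: its set of cluster variables determines its clusters and its exchange graph. We give a short proof that uses only the Laurent phenomenon and the standard description of the algebra by arcs and triangulations. Setting the variables of a competing seed equal to 1 gives every arc a weight at least 1. Three Ptolemy relations then show that arcs of weight 1 cannot cross.

## 1. Introduction

All cluster algebras have trivial coefficients. A *seed* $(\mathbf v,R)$ consists of a free generating set $\mathbf v=(v_1,\dots,v_n)$ of a fixed field of rational functions over $\mathbb Q$, and a quiver $R$ on $\{1,\dots,n\}$ without loops or 2-cycles. We write $\mathcal A(\mathbf v,R)$ for its cluster algebra.

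**Theorem 1.** *Let $\mathcal A$ be the cluster algebra of a triangulation of a marked surface without punctures. Let $(\mathbf v,R)$ be any seed such that $\mathcal A(\mathbf v,R)$ and $\mathcal A$ have the same set of cluster variables. Then, up to relabelling, $(\mathbf v,R)$ or $(\mathbf v,R^{\mathrm{op}})$ is a seed of $\mathcal A$. In particular, the two algebras have the same clusters and isomorphic exchange graphs. That is, $\mathcal A$ is unistructural.*

The quiver $R$ is not assumed to come from a surface.

### Earlier work

Assem, Schiffler and Shramchenko [ASS] conjectured that every cluster algebra is unistructural, and treated Dynkin type and rank 2. Bazier-Matte [B] treated type $\widetilde{\mathbb A}$. I know of two earlier proofs of Theorem 1.

* **Bazier-Matte and Plamondon** [BP] gave the first. They use the skein relations [MW], the bracelet basis [MSW, CLS] and the positivity of its structure constants [T]. They also use the positivity theorem for the arbitrary quiver $R$ [LS, GHKK], the linear independence of cluster monomials, and results on exchange graphs from [GSV].
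* **Cao and Li** [CL] proved the conjecture for all skew-symmetrizable cluster algebras, which is the strongest known result. They use the positivity theorem, the fact that $g$-vectors determine cluster monomials, their "enough $g$-pairs" theorem, and their theory of compatibility degree. These inputs draw on the scattering diagrams of [GHKK].

There is also a closely related fact about friezes, that is, positive integer solutions of the exchange relations: arcs of weight 1 do not cross. See [FP, Lemma 3.3] for type $D$, [CFGT] for a pair of pants, and Felikson and Tumarkin [FeT] for bordered surfaces in general.

The known argument resolves a crossing to obtain $1\cdot1=ac+bd$, which is impossible in positive integers. On a general surface, the four resolving curves may cross themselves. They are then not cluster variables, and one must prove that their weights are integers. In [FeT] this is deduced from the skein relations and from results of [MSW, CLS] that place closed curves in the cluster algebra.

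### What is new

The contribution is a proof of Theorem 1 that needs none of the results just listed. It has two ingredients.

1. An evaluation at $(1,\dots,1)$ reduces the theorem to a numerical statement about crossing arcs. Only the positivity of *values* is needed. This is immediate from the exchange relations, so the positivity theorem is not used.
2. The numerical statement, Proposition 3, is proved directly from the *first and last* crossings of the two arcs. The four curves whose weights must be bounded are then simple. This removes the need for closed curves, skein relations and bases, and it works for real weights.

The plan of showing that the arcs of $\mathbf v$ do not cross, and then reading the quiver from the neighbouring clusters, follows [B, BP]. Setting a cluster equal to 1 is the usual construction of friezes (see [FP]), and the proof in [CL] also ends with a numerical evaluation. Lemma 2 is Penner's construction of lambda lengths [P, FoT], which we prove in the form needed. Surgery at a first crossing is a standard device [H, HPW]. I do not claim a new proof of the general theorem of Cao and Li.

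## 2. Background

We use one theorem about general cluster algebras.

**Laurent phenomenon** [FZ, Theorem 3.1]. *Every cluster variable of $\mathcal A(\mathbf v,R)$ lies in $\mathbb Z[v_1^{\pm1},\dots,v_n^{\pm1}]$.*

### The surface model

As in [BP], $S$ is a compact connected oriented surface with nonempty boundary, and $M\subset\partial S$ is a finite set meeting every boundary component. Discs with at most three marked points are excluded.

An *edge* is the isotopy class of a non-contractible curve with endpoints in $M$ whose interior is embedded in $S\setminus\partial S$. Its two endpoints may coincide. An edge is either parallel to a boundary segment, with which we identify it, or is called an *arc*. Two arcs *cross* if they have no representatives with disjoint interiors. A *triangulation* is a maximal set of pairwise non-crossing arcs.

The following facts are the standard description of $\mathcal A$ [FST, §§2–4 and Theorem 7.11].

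**(S1)** Every triangulation $T$ has $n$ arcs. Each $\gamma\in T$ is a diagonal of a quadrilateral formed by two triangles of $T$. Replacing $\gamma$ by the other diagonal $\gamma'$ is called a *flip*, and gives the only other triangulation containing $T\setminus\{\gamma\}$. Any two triangulations are connected by flips.

**(S2)** There is a bijection $\gamma\mapsto x_\gamma$ from arcs to cluster variables of $\mathcal A$. Up to relabelling, the seeds of $\mathcal A$ are the pairs $((x_\gamma)_{\gamma\in T},Q(T))$, and mutations correspond to flips. Put $x_e=1$ for boundary segments $e$. If the quadrilateral of a flip has sides $e_1,e_2,e_3,e_4$ in cyclic order, the exchange relation is
$$x_\gamma x_{\gamma'}=x_{e_1}x_{e_3}+x_{e_2}x_{e_4}.\tag{1}$$

Here $Q(T)$ has an arrow $\gamma\to\delta$ for each triangle in which the arc $\delta$ follows the arc $\gamma$ clockwise. No 2-cycles arise, because there are no punctures. Since $S$ is connected, so is $Q(T)$.

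### The universal cover

We use the usual picture of the universal cover (see [FoT] and [FM, §1.2]). Fix a triangulation $\tau$, make its triangles ideal hyperbolic triangles, and represent each edge by its geodesic. These geodesics are simple, and two distinct ones meet in finitely many points.

In the Klein model, the universal cover is a convex polygon inscribed in a circle, with infinitely many sides unless $S$ is a disc. Its vertex set $V$ consists of the lifts of the marked points. Edges lift to straight chords. Every triangulation lifts to a triangulation of this polygon, whose dual graph is a tree. The metric serves only to draw this picture.

## 3. Crossing arcs

A *weighting* is a function $\lambda$ from edges to positive real numbers that satisfies all the relations (1), with $\lambda(e)$ in place of $x_e$. If the chord $ab$ is a lift of the edge $e$, we write $\lambda(ab)=\lambda(e)$. We first extend $\lambda$ to all chords.

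**Lemma 2.** *For every weighting $\lambda$ there are numbers $[ab]=[ba]>0$, for distinct $a,b\in V$, such that $[ab]=\lambda(ab)$ whenever $ab$ lifts an edge, and the Ptolemy relation*
$$[ac][bd]=[ab][cd]+[ad][bc]\tag{2}$$
*holds for all distinct $a,b,c,d\in V$ in cyclic order.*

*Proof.* Choose a lift $a_0b_0$ of a boundary segment, and order $V$ along the circle with $a_0$ first and $b_0$ last. We assign a vector $w_a\in\mathbb R^2$ to each vertex, starting with $w_{a_0}=(1,0)$ and $w_{b_0}=(0,\lambda(a_0b_0))$.

Work outwards from $a_0b_0$ through the tree of lifted triangles of $\tau$. Each triangle is entered through a side $ab$, where $a<b$ are consecutive among the vertices already treated. Its third vertex $c$ satisfies $a<c<b$. Put
$$w_c=\frac{\lambda(cb)\,w_a+\lambda(ac)\,w_b}{\lambda(ab)}.$$
Inductively $\det(w_a,w_b)=\lambda(ab)$, so $\det(w_a,w_c)=\lambda(ac)$ and $\det(w_c,w_b)=\lambda(cb)$.

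The direction of $w_c$ lies strictly between those of $w_a$ and $w_b$. Hence all the vectors lie in the first quadrant, and $\det(w_a,w_b)>0$ for every pair $a<b$. Define $[ab]=|\det(w_a,w_b)|$. Then (2) is the Plücker identity for $2\times2$ determinants.

By construction, $[ab]=\lambda(ab)$ for all lifts of boundary segments and of arcs of $\tau$. Comparing (1) with (2) in each lifted quadrilateral shows that this property passes from a triangulation to its flips. By (S1), it holds for all edges. ∎

**Proposition 3.** *Let $\lambda$ be a weighting with $\lambda(e)\ge1$ for every edge $e$. If two arcs $\alpha$ and $\beta$ cross, then $\lambda(\alpha)\lambda(\beta)>1$.*

*Proof.* Let the chord $sr$ be a lift of $\beta$. Travelling from $s$ to $r$, let $pq$ be the first lift of $\alpha$ that we cross, and $p'q'$ the last. Lifts of $\alpha$ do not cross one another, so we can name their ends to have the cyclic order
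$$s,\ p,\ p',\ r,\ q',\ q.$$
We allow $p=p'$, or $q=q'$, or both.

```
          p           p'
        / |           | \
      s --+--- ... ---+-- r
        \ |           | /
          q           q'
```

*The chords $sp$, $sq$, $rp'$ and $rq'$ are lifts of edges.* To see this, follow $sr$ from $s$ until it meets $pq$, and then follow $pq$ to $p$. The projection of this path to $S$ follows $\beta$ up to its first crossing with $\alpha$, and then follows $\alpha$ to an end. Each of the two pieces is simple. The interior of the first piece misses $\alpha$, because we stopped at the first crossing. So the projected curve has embedded interior. It is not contractible, since its lift has distinct ends $s$ and $p$. It therefore represents an edge, of which $sp$ is a lift.

The same argument applies to the other three chords. By Lemma 2 and the hypothesis,
$$[sp],\ [sq],\ [rp'],\ [rq']\ \ge\ 1.$$

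Now put $L=\lambda(\alpha)\lambda(\beta)$. Apply (2) to $(s,p,r,q)$, to $(s,p',r,q')$ and to $(s,p,p',r)$, dropping one term each time:
$$
\begin{aligned}
L=[sr][pq]&>[sq][rp],\\
L=[sr][p'q']&>[sp'][rq'],\\
[sp'][rp]&\ge[sp][rp'].
\end{aligned}
$$
If $p=p'$, the last line is a trivial equality. Multiplying the first two lines and using the third gives
$$L^2>[sq][rq']\cdot[sp'][rp]\ \ge\ [sq][rq'][sp][rp']\ \ge\ 1.\qquad ∎$$

## 4. Proof of Theorem 1

**Step 1: every cluster of $\mathcal A(\mathbf v,R)$ is a cluster of $\mathcal A$.**

Every seed of $\mathcal A(\mathbf v,R)$ satisfies the hypothesis of the theorem, so it suffices to treat $\mathbf v$. Let
$$\varphi:\mathbb Z[v_1^{\pm1},\dots,v_n^{\pm1}]\to\mathbb Z$$
be the ring homomorphism sending each $v_i$ to 1. By the Laurent phenomenon, $\varphi(x)$ is a well-defined integer for every cluster variable $x$.

This integer is positive, by induction along mutations from $(\mathbf v,R)$. Indeed, an exchange relation has the form $xx'=m_1+m_2$, where $m_1,m_2$ are monomials in the old cluster. If $\varphi$ is positive on that cluster, then $\varphi(x')>0$. Thus $\varphi(x)\ge1$ for every cluster variable $x$.

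The two algebras have the same cluster variables. So $\lambda(e)=\varphi(x_e)$ is defined for every edge $e$, and by (1) it is a weighting with all values at least 1. Write $v_i=x_{\gamma_i}$. The arcs $\gamma_1,\dots,\gamma_n$ are distinct and have weight 1, so by Proposition 3 no two of them cross. There are $n$ of them, so they form a triangulation $T$. Hence $(\mathbf v,Q(T))$ is a seed of $\mathcal A$.

**Step 2: $R$ is $Q(T)$ or its opposite.**

Let $B=(b_{ik})$ and $C=(c_{ik})$ be the skew-symmetric matrices of $Q(T)$ and $R$. Mutation of $(\mathbf v,R)$ at $k$ replaces $v_k$ by the variable $v_k'$ given by
$$v_kv_k'=\prod_{c_{ik}>0}v_i^{\,c_{ik}}+\prod_{c_{ik}<0}v_i^{-c_{ik}}.\tag{3}$$
The right side does not involve $v_k$, so $v_k'\ne v_k$. By Step 1, the new cluster comes from a triangulation. By (S1), this triangulation is the flip of $T$ at $\gamma_k$. So (3) also holds with $B$ in place of $C$.

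Since the $v_i$ are algebraically independent, the right side of (3) determines its two monomials up to order. Hence there are signs $\varepsilon_k$ with $c_{ik}=\varepsilon_kb_{ik}$ for all $i,k$. Skew-symmetry gives $\varepsilon_i=\varepsilon_k$ whenever $b_{ik}\neq0$. As $Q(T)$ is connected, $C=\pm B$. So $(\mathbf v,R)$ or $(\mathbf v,R^{\mathrm{op}})$ is a seed of $\mathcal A$.

Finally, reversing all arrows leaves the exchange relations unchanged and commutes with mutation and relabelling. So either the identity or the reversal of all arrows is a bijection between the seeds of the two algebras that preserves clusters and mutations. The algebras therefore have the same clusters and isomorphic exchange graphs. ∎

**Remark.** Step 1 uses $R$ only to show that $\varphi$ is defined and positive on cluster variables. It therefore also gives a description of clusters that mentions no quiver. *A set of $n$ algebraically independent cluster variables of $\mathcal A$ is a cluster if and only if every cluster variable is an integer Laurent polynomial in them whose coefficients have positive sum.*
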